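\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{{\it Example}}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fl{\mathfrak{l}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\fz{\mathfrak{z}}
\def\Oc{\mathcal{O}}
\def\F{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\T{\mathrm{T}}
\def\a{\alpha}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\aff{\mathrm{aff}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\git{/\!\!/}
\DeclareMathOperator{\gdeg}{gdeg}
\DeclareMathOperator{\bdeg}{bdeg}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cl}[1]{\langle #1\rangle}

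\title{A Gauss--Bonnet theorem for constructible sheaves on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We extend Kiritchenko's Gauss--Bonnet formula \cite{Kir} from conjugation-equivariant sheaves on reductive groups to arbitrary constructible sheaves on nondegenerate spherical spaces. This class contains all symmetric spaces. The formula computes the Euler characteristic on an open Borel orbit. For a perverse sheaf its terms are nonnegative, and their sum is the dimension of a single cohomology group. We then determine all homogeneous spaces, of arbitrary connected algebraic groups, on which Gaussian degrees compute the Euler characteristic on the whole space.

All varieties are complex algebraic. A constructible complex is a bounded complex of sheaves of $\C$-vector spaces with algebraically constructible cohomology.

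Let $G$ be a connected algebraic group, let $Y=G/H$ have base point $o$, and let $\F$ be a constructible complex on $Y$. We write its characteristic cycle as $CC(\F)=\sum c_\a\T^*_{X_\a}Y$, with signs chosen so that $c_\a>0$ for perverse sheaves. Whenever we speak of $H$-invariance or $H$-equivariance, $H$ is assumed connected. If a subvariety $X$ is $H$-invariant, the moment map $\mu:\T^*Y\to\g^*$ sends the conormal variety $\T^*_XY$ to $\h^\perp=\T^*_oY$. These have the same dimension. The degree of this map, taken to be zero if it is not dominant, is the {\em Gaussian degree} $\gdeg(X)$.

For a connected reductive group $Y=G_0=(G_0\times G_0)/G_0$, this is the number of zeros on $X$ of a generic left-invariant 1-form. In that case the theorem of \cite{Kir} states that every equivariant $\F$ satisfies
\begin{equation}\label{GB}
\chi(Y,\F)=\sum c_\a\gdeg(X_\a).
\end{equation}

Now let $G$ be reductive and $Y$ spherical, so that a Borel subgroup $B$ has an open orbit $Y^\circ\subset Y$. We assume that $Y$ is nondegenerate in the sense of Knop (subsection \ref{s.sph}). This holds whenever $Y$ is quasi-affine, in particular whenever $H$ is reductive. For any irreducible $X\subset Y$, choose a generic $B$ and a generic closed $B$-invariant 1-form on $Y^\circ$. The number of zeros of this form on the smooth locus of $X\cap Y^\circ$ will be called the {\em Borel degree} $\bdeg(X)$.

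\begin{thm}\label{main}
Let $\F$ be any constructible complex on a nondegenerate spherical homogeneous space $Y$. Then for a generic Borel subgroup $B$
$$\chi(Y^\circ,\F)=\sum c_\a\bdeg(X_\a).$$
If $\F$ is perverse and $\Lc$ is a Zariski generic local system of rank one on $Y^\circ$, then $H^i(Y^\circ,\F\otimes\Lc)=0$ for $i\ne0$, and the sum equals $\dim H^0(Y^\circ,\F\otimes\Lc)$. If $\F$ is $H$-equivariant, one may take any $B$ with $o\in Y^\circ$.
\end{thm}

Some hypothesis on $Y$ is needed, since $\chi(Y^\circ,\underline\C[1])=-1$ for $Y=\P^1$. For invariant subvarieties of a symmetric space the two degrees agree (Proposition \ref{agree}), and we obtain the following.

\begin{cor}\label{sym}
Let $Y=G/H$ be a symmetric space, and let $Y^\circ$ be an open Borel orbit containing $o$. Every $H$-equivariant $\F$ satisfies
$$\chi(Y^\circ,\F)=\sum c_\a\gdeg(X_\a).$$
\end{cor}

For $Y=G_0$ we may take for $Y^\circ$ the big cell $U^-TU$. It is stable under conjugation by the maximal torus $T$ and contains all fixed points of this action. Hence $\chi(G_0,\F)=\chi(Y^\circ,\F)$ for equivariant $\F$. Thus Corollary \ref{sym} contains Kiritchenko's theorem, and Theorem \ref{main} refines it as follows.

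\begin{cor}
For a conjugation-equivariant perverse sheaf on a reductive group, both sides of (\ref{GB}) equal $\dim H^0(U^-TU,\F\otimes\Lc)$ for generic $\Lc$.
\end{cor}

In general $Y^\circ$ cannot be replaced by $Y$. Let $Y=\SO_{n+1}/\SO_n$, let $X$ be a generic $\SO_n$-orbit, and let $\F=\underline\C_X[n-1]$. Then $\gdeg(X)=\chi(Y^\circ,\F)=2$, whereas $\chi(Y,\F)=0$ for even $n$.

Our second theorem says exactly when there is a formula on all of $Y$. Let $G$ be any connected algebraic group, and let $G_\aff$ be its largest connected affine subgroup. We assume that $H$ is connected and affine, and that it contains no nontrivial unipotent normal subgroup of $G$. The last two conditions can be achieved by dividing by the kernel of the action. Call $Y$ {\em toral} if $G_\aff$ is reductive and there are maximal tori $S\subset H$ and $T\subset G_\aff$, with $S\subset T$, such that
\begin{equation}\label{toral}
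\h^\perp=\overline{H\fa},\qquad\mbox{where}\quad \fa=\{\la\in(\g^*)^T:\ \la|_\fs=0\}.
\end{equation}
Let $d(X)$ denote the dimension of a generic $H$-orbit in $X$.

\begin{thm}\label{range}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] The space $Y$ is toral.
\item[(b)] Every $H$-equivariant $\F$ satisfies $\chi(Y,\F)=\sum(-1)^{d(X_\a)}c_\a\gdeg(X_\a)$.
\item[(c)] If $\F$ is $H$-equivariant and all $\gdeg(X_\a)$ vanish, then $\chi(Y,\F)=0$.
\end{itemize}
If they hold and $H$ is reductive, the signs in (b) can be omitted.
\end{thm}

Condition (c) shows that no other choice of coefficients can give a formula on a space that is not toral. For $H=1$ the toral spaces are the semiabelian varieties. The signs in (b) are needed already for a line in $\SL_2/U=\C^2\setminus0$. On toral spaces we also compute $\chi(Y,\F)$ without equivariance (Proposition \ref{cycle}).

For reductive pairs, the nonnegativity of Euler characteristics deduced in \cite{Kir} from (\ref{GB}) has exactly the same range as the formula.

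\begin{thm}\label{pos}
For connected reductive groups $H\subset G$ the following are equivalent.
\begin{itemize}
\item[(a)] The space $Y=G/H$ is spherical of minimal rank, that is, of rank $\rk G-\rk H$.
\item[(b)] Formula (\ref{GB}) holds for all $H$-equivariant complexes.
\item[(c)] Every $H$-equivariant perverse sheaf on $Y$ has nonnegative Euler characteristic.
\end{itemize}
\end{thm}

By Ressayre's classification \cite{Res}, these spaces are, up to finite covers, the products of tori, simple groups, $\SL_{2n}/\Sp_{2n}$, $\SO_{2n}/\SO_{2n-1}$, $E_6/F_4$ and $\SO_7/G_2$.

Formula (\ref{GB}) for semiabelian varieties is due to Franecki and Kapranov \cite{FK}. Generic vanishing on tori is due to Gabber and Loeser \cite{GL}; see also \cite{LMW}. Bezrukavnikov and Yom Din \cite{BY} proved nonnegativity for conjugation-equivariant perverse sheaves in any characteristic, as conjectured by Braverman \cite{Brav}, and extended other results of \cite{GL} to such sheaves. For generic complete intersections in reductive groups there is an adjunction formula involving Chern classes \cite{Kir2}. Brion and Joshua \cite{BJ} computed these classes for symmetric spaces of minimal rank. Sch\"urmann, Simpson and Wang \cite{SSW} used generic translates to obtain vanishing and positivity on {\em complete} homogeneous varieties.

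We use several ideas from earlier work. The use of Ginzburg's limit formula comes from \cite{FK}, and the passage from Artin's theorem to generic vanishing comes from \cite{GL}. The description of $\T^*Y$ by translates of $B$-invariant forms is Knop's \cite{Knop}. The estimate in Lemma \ref{average} goes back to Mirkovi\'c and Vilonen \cite{MV}.

The proof in \cite{Kir} restricts the sheaf to a maximal torus. We work instead with the moment map over a generic coadjoint orbit. Section \ref{s.deg} compares the two degrees. Section \ref{s.inf} contains the main step for Theorem \ref{main}: a generic closed $B$-invariant form has no zeros at infinity on a generic translate of $X$. In section \ref{s.cyc} we express $\chi(Y,\F)$, for toral $Y$, through the homology class of a cycle in a coadjoint orbit. The theorems are proved in sections \ref{s.p1} and \ref{s.p2}.

\section{Preliminaries}

\subsection{Characteristic cycles}

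Put $n=\dim Y$. The moment map identifies $\T^*_yY$ with $\g_y^\perp$, so we write points of $\T^*Y$ as pairs $(y,\xi)$ with $\xi\in\g^*$. The rank of $d\mu$ at a point is the dimension of its $G$-orbit.

We use the following standard facts \cite{KS,Dimca}. The number $\chi(Y,\F)=\chi_c(Y,\F)$ and the cycle $CC(\F)$ depend only on the constructible function $y\mapsto\chi(\F_y)$. If this function is invariant under a torus $S$, then $\chi(Y,\F)=\chi(Y^S,\F)$. If it is invariant under a connected subgroup $R\subset G$, then $\mu$ maps $CC(\F)$ into $\fr^\perp$. For perverse $\F$, the support of $CC(\F)$ is the micro-support $SS(\F)$. Finally, consider the direct image under a proper projection $Z_1\times Z_2\to Z_2$. A covector $\eta$ can lie in its micro-support, or in its characteristic cycle, only if some covector $(0,\eta)$ lies in that of the original complex.

We also need two theorems. The first is \cite[Theorem 3.2]{Ginz}.

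\begin{thm}[Ginzburg]\label{limit}
Let $\sigma$ be a regular function on a smooth variety, let $j$ be the embedding of $\{\sigma\ne0\}$, and let $\F$ be a constructible complex on this open set. Then
$$CC(j_!\F)=CC(Rj_*\F)=\lim_{s\to0}\big(CC(\F)+s\,d\log\sigma\big).$$
In particular, each point of this cycle is a limit of points $p_i+s_i\,d\log\sigma$ with $p_i$ in the support of $CC(\F)$ and $s_i\to0$.
\end{thm}

\begin{thm}[Wu--Zhou \cite{WZ}]\label{logind}
Let $Z$ be a smooth projective variety, $D$ a normal crossing divisor, and $\F$ a constructible complex on $Z\setminus D$. Then $\chi(Z\setminus D,\F)$ is the intersection number, in the total space of $\Omega^1_Z(\log D)$, of the zero section with the closure of $CC(\F)$.
\end{thm}

\subsection{Coadjoint orbits}\label{s.orb}

Suppose that $G_\aff$ is reductive. Then $G$ is generated by $G_\aff$ and the center, and $\g$ is a reductive Lie algebra. For a maximal torus $T\subset G_\aff$ put $\ft=\g^T$ and $\ft^*=(\g^*)^T$.

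Let $\fa\subset\ft^*$ be a subspace of dimension $r$. Let $L$ be the stabilizer of its generic element, and let $\fa^\circ\subset\fa$ be the open set of elements with stabilizer $L$. Choose a parabolic subgroup $Q=LU_Q$ with Levi factor $L$, and put $m=\dim U_Q=\dim G/Q$.

For $\la\in\fa^\circ$ the group $U_Q$ acts simply transitively on $\la+\fq^\perp$. The orbit $\Oc_\la=G/L$ is closed in $\g^*$ and has dimension $2m$. The fibers of $\Oc_\la\to G/Q$ are the affine spaces $g(\la+\fq^\perp)$. Since each orbit meets $\fa$ in a finite set, we get:
\begin{itemize}
\item[$(*)$] each element of $\g^*$ lies in $g(\la+\fq^\perp)$ for only finitely many pairs $(gQ,\la)\in G/Q\times\fa^\circ$.
\end{itemize}

\subsection{Spherical spaces}\label{s.sph}

Our references here are \cite{Knop,Tim}. Let $G$ be reductive and $Y$ spherical, and fix $T\subset B$. Then $B$ has finitely many orbits in $Y$. Let $Q\supset B$ be the stabilizer of the open orbit $Y^\circ$. Let $\fa\subset\ft^*$ be spanned by the weights of the $B$-semi-invariant rational functions on $Y$. These functions are $Q$-semi-invariant and invertible on $Y^\circ$.

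The space $Y$ is {\em nondegenerate} if the stabilizer of a generic $\la\in\fa$ is the Levi factor of $Q$. Quasi-affine spaces are nondegenerate \cite[Lemma 3.1]{Knop}. For nondegenerate $Y$ we use the notation of subsection \ref{s.orb} with this $\fa$ and this $Q$. The local structure theorem gives $Y^\circ\cong U_Q\times(\C^*)^r$. Thus $Y^\circ$ is affine and $n=m+r$.

For $\la\in\fa$ there is a unique 1-form $\omega_\la$ on $Y^\circ$ such that $\mu(\omega_\la(y))\in\la+\fq^\perp$ for all $y$. These forms are $Q$-invariant, and they are all the closed $B$-invariant 1-forms. For $\la$ in a lattice spanning $\fa$ we have $\omega_\la=d\log f$ with $f$ semi-invariant. We call such $\la$ {\em integral}.

\section{Borel degree and Gaussian degree}\label{s.deg}

In this section and the next, $Y$ is spherical and nondegenerate, $X\subset Y$ is an irreducible closed subvariety, and $\Lambda=\T^*_XY$. We keep $B$ fixed and translate $X$.

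\begin{prop}\label{transv}
Let $\Lambda'$ be a smooth dense open subset of $\Lambda$. For generic $(g,\la)\in G\times\fa$, the graph of $\omega_\la$ meets $g\Lambda$ only at points of $g\Lambda'$, and transversally. The number $\bdeg(X)$ of these points is independent of the generic pair.
\end{prop}

\begin{proof}
Put $I=G\times^Q(Y^\circ\times\fa^\circ)$, and define $\Psi:I\to\T^*Y$ by $\Psi(g,y,\la)=g\,\omega_\la(y)$. Both varieties are smooth of dimension $2n$, and $\Psi$ has finite fibers by $(*)$. So $\Psi$ is generically \'etale. It is equivariant, and $G$ is transitive on the fibers of $I\to\fa^\circ$. Hence $\Psi$ is \'etale over a dense open subset of $\fa^\circ$.

The map $\Psi$ identifies the fibers of the submersion $I\to G/Q\times\fa^\circ$ with the translates of the graphs of the forms $\omega_\la$. The base has dimension $n$, while $\dim\Psi^{-1}(\Lambda)\le n$ and $\dim\Psi^{-1}(\Lambda\setminus\Lambda')<n$. The claim follows from generic smoothness of $\Psi^{-1}(\Lambda')\to G/Q\times\fa^\circ$, and $\bdeg(X)$ is the degree of this map.
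\end{proof}

\begin{prop}\label{agree}
Suppose that $G\xi\cap\h^\perp=H\xi$ for generic $\xi\in\h^\perp$. Then $\bdeg(X)=\gdeg(X)$ for every $H$-invariant $X$.
\end{prop}

The hypothesis holds for symmetric spaces. Indeed, a generic element of $\h^\perp$ is $H$-conjugate to an element of a fixed Cartan subspace \cite{KR}, and $G$-conjugate elements of that subspace are conjugate under the little Weyl group \cite[Ch.~VII]{Helg}.

\begin{proof}
Choose $B$ with $o\in Y^\circ$. Then $QH$ is dense in $G$, so we may compute $\bdeg(X)$ with $g=1$ and generic $\la$. Put $\xi_\la=\mu(\omega_\la(o))$. Since $\fq+\h=\g$, this is the only point of $\h^\perp\cap(\la+\fq^\perp)$. As $\Psi$ is dominant, the $H$-orbits of the points $\xi_\la$ fill a dense subset of $\h^\perp$. So $\gdeg(X)$ is the number of points of $\Lambda$ over $\xi_\la$.

If $\omega_\la(y)\in\Lambda$, then its moment lies in $\h^\perp$ and therefore equals $\xi_\la$. Conversely, let $(y,\xi_\la)\in\Lambda$ with $y=go$. Then $g^{-1}\xi_\la\in\h^\perp$. By hypothesis we may multiply $g$ on the right by an element of $H$ so that it fixes $\xi_\la$. The stabilizer of $\xi_\la$ lies in $Q$. Hence $y\in Y^\circ$ and $(y,\xi_\la)=\omega_\la(y)$.
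\end{proof}

\section{Absence of zeros at infinity}\label{s.inf}

Let $\overline Y$ be a smooth projective $G$-equivariant compactification of $Y$. Since $Y^\circ$ is affine, $D=\overline Y\setminus Y^\circ$ is a divisor. We write $\sigma$ for a local equation of $D$. For $v\in\fq$ the function $c_v=v(\sigma)/\sigma$ is regular, because $D$ is $Q$-stable.

Choose a projective modification $Y'\to\overline Y$, an isomorphism over $Y^\circ$, such that $Y'$ is smooth and $D'=Y'\setminus Y^\circ$ has simple normal crossings. Let $E'\supset\T^*Y^\circ$ be the total space of $\Omega^1_{Y'}(\log D')$. The moment map usually has poles on $E'$. The next lemma shows that it is locally bounded along a generic translate of $\Lambda$.

\begin{lemma}\label{bounded}
The following holds for generic $g\in G$. If a sequence $p_i\in g\Lambda\cap\T^*Y^\circ$ converges in $E'$, then the sequence $\mu(p_i)$ is bounded.
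\end{lemma}

\begin{proof}
Consider the variety $\{(g,p)\in G\times\T^*Y^\circ: p\in g\Lambda\}$. Let $N$ be a resolution of its closure in $G\times E'$ such that the preimage $\partial N$ of $D'$ has simple normal crossings. The tautological 1-form on $E'$ is logarithmic, so its pullback $\theta$ is a section of $\Omega^1_N(\log\partial N)$. The tautological form vanishes on $\Lambda$. Therefore on $N\setminus\partial N$ we have
\begin{equation}\label{theta}
\theta=\big(\mu(p),\,dg\cdot g^{-1}\big).
\end{equation}
Over a dense open subset $G'\subset G$, the variety $N$ and all intersections of components of $\partial N$ are smooth over $G$. There the pullback of $\Omega^1_G$ is a subbundle of $\Omega^1_N(\log\partial N)$, and the components of $dg\cdot g^{-1}$ form a basis of this subbundle. So (\ref{theta}) shows that $\mu(p)$ extends to a regular map on the part of $N$ over $G'$. Since $N\to G\times E'$ is proper, for $g\in G'$ the points $(g,p_i)$ lift to a compact subset of this part.
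\end{proof}

\begin{lemma}\label{closed}
The following holds for generic $\la\in\fa$. If $y_i\in Y^\circ$ tend to a point $y\in Y\setminus Y^\circ$, and $s_i\to0$, then the covectors $\eta_i=\omega_\la(y_i)+s_i\,d\log\sigma(y_i)$ do not converge in $\T^*Y$.
\end{lemma}

\begin{proof}
Suppose that $\eta_i\to(y,\xi)$. Then $\xi\in\la+\fq^\perp$, so $\la$ vanishes on $\fq_y$. There are finitely many $Q$-orbits and $\la$ is generic, so all of $\fa$ vanishes on $\fq_y$. It follows that
\begin{equation}\label{rank}
\dim Qy-\dim U_Qy=\dim\fq/(\fu_Q+\fq_y)\ge r.
\end{equation}
Over a neighborhood of $y$ consider
$$W=\{(y',\eta,s)\in\T^*Y\times\C:\ \eta(v)=s\,c_v(y')\mbox{ for all }v\in\fu_Q\}.$$
It contains the points $(\eta_i,s_i)$ and their limit $w=(y,\xi,0)$. The stabilizer of $\xi$ in $U_Q$ is trivial, so the moment map of $U_Q$ is a submersion at $(y,\xi)$. Hence $W$ is smooth at $w$, of dimension $2n+1-m=n+r+1$.

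If $v\in\fu_Q$ vanishes at $y'$, then $c_v(y')=0$, since a unipotent group fixing $y'$ acts trivially on the fiber of $\Oc(-D)$ at $y'$. Thus the equations of $W$ are solvable for every $(y',s)$. The part of $W$ over $Qy$ is therefore an affine bundle of total dimension $\dim Qy+1+n-\dim U_Qy$. It contains $w$, and by (\ref{rank}) its dimension is at least $n+r+1$. So a neighborhood of $w$ in $W$ lies over the closure of $Qy$. This contradicts $y_i\in Y^\circ$.
\end{proof}

\begin{prop}\label{infty}
For generic $(g,\la)$ there are no sequences $p_i\in g\Lambda$ and $s_i\to0$ such that the base points $y_i$ of $p_i$ lie in $Y^\circ$, tend to a point $y\in D$, and satisfy
\begin{equation}\label{seq}
p_i-\omega_\la(y_i)-s_i\,d\log\sigma(y_i)\longrightarrow0\quad\mbox{in }\T^*\overline Y.
\end{equation}
\end{prop}

\begin{proof}
Take the closure of $\Lambda$ in $\overline Y\times\g^*$, remove $\Lambda$, and let $\Xi\subset\g^*$ be the projection of the remainder. Then $\dim\Xi<n=\dim(G/Q\times\fa)$. By $(*)$, a generic pair satisfies $g\Xi\cap(\la+\fq^\perp)=\emptyset$.

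Suppose that such sequences exist. We may assume that $y_i$ converges in $Y'$. Both $\omega_\la$ and $d\log\sigma$ are logarithmic forms on $Y'$, so (\ref{seq}) implies that $p_i$ converges in $E'$. By Lemma \ref{bounded} we may assume that $\mu(p_i)$ has a limit $\xi$. Pairing (\ref{seq}) with the vector fields from $\fq$ gives $\xi\in\la+\fq^\perp$. Hence $\xi\notin g\Xi$, which forces $y\in Y$. Then $p_i$ converges in $\T^*Y$, and (\ref{seq}) contradicts Lemma \ref{closed}.
\end{proof}

\section{The Gauss cycle on a toral space}\label{s.cyc}

In this section $G_\aff$ is reductive and $H$ is connected and affine. Let $S\subset T$ be maximal tori of $H$ and $G_\aff$. We apply subsection \ref{s.orb} to the space $\fa$ defined in (\ref{toral}).

The roots of $L$ are those whose coroots lie in $\fs$. Hence $\fl_0=\fl\cap\fa^\perp=\fs+[\fl,\fl]$ is the Lie algebra of a connected reductive group $L_0$ with maximal torus $S$, and $L=Z_G(T)L_0$. The variety $M=\overline{G\fa}$ has dimension $2m+r$. Its tangent space at a smooth point $\la\in\fa^\circ$ is $\g\la+\fa=\fl_0^\perp$.

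\begin{lemma}\label{struct}
Suppose that $\fa\subset\h^\perp\subset M$. Then $L_0\subset H$, and the stabilizer in $H$ of a generic $\xi\in\h^\perp$ contains a conjugate of $L_0$. Moreover $\dim H/L_0\le m$, with equality if and only if $H\fa$ is dense in $\h^\perp$.
\end{lemma}

\begin{proof}
The smooth points of $M$ of the form $\xi=g\la$ with $\la\in\fa^\circ$ contain a $G$-stable dense open subset of $M$. This subset meets $\fa$, and hence $\h^\perp$. If such a point lies in $\h^\perp$, then $\h^\perp\subset\T_\xi M$, that is, $gL_0g^{-1}\subset H$. This proves the first two claims. Next, $\h\cap\fl=\fl_0$ because $\h\subset\fa^\perp$. So $\dim H\fa=r+\dim H/L_0$, whereas $\dim\h^\perp=r+2m-\dim H/L_0$.
\end{proof}

For the rest of the section we assume (\ref{toral}). Then $n=m+r$. Let $\fc$ be the image of $\fa$ in $\g^*\git G$. We call $\la\in\fa$ generic if its image in $\fc$ is generic. For $\la\in\fa^\circ$ the orbit $\Sigma_\la=G\cdot(o,\la)\subset\T^*Y$ has dimension $2m+r$.

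\begin{lemma}\label{fibers}
For generic $\la$, the orbit $\Oc=\Oc_\la$ is a fiber of $M\to\fc$. The connected components of $\h^\perp\cap\Oc$ are orbits $H\la_1,\dots,H\la_k$ of dimension $m$, with $\la_j\in\fa^\circ$. Those of $\mu^{-1}(\Oc)$ are $\Sigma_{\la_1},\dots,\Sigma_{\la_k}$.
\end{lemma}

\begin{proof}
The generic fiber of $M\setminus G\fa^\circ\to\fc$ has dimension less than $2m$. Any orbit in it would contain $\Oc$ in its closure, so it is empty. This proves the first claim.

By generic smoothness, $\mu:\T^*Y\to M$ is smooth over $\Oc$. Thus $\mu^{-1}(\Oc)$ is smooth of pure dimension $2m+r$, and $d\mu$ has rank $2m+r$ along it. So its components are $G$-orbits. Since $\mu^{-1}(\Oc)=G\times^H(\h^\perp\cap\Oc)$, the components of $\h^\perp\cap\Oc$ are $H$-orbits of dimension $m$. Each meets $\fa^\circ$, because the generic fiber of $\h^\perp\setminus H\fa^\circ\to\fc$ has dimension less than $m$.
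\end{proof}

Let $X\subset Y$ be any irreducible closed subvariety. For generic $\la$, the variety $\T^*_XY\cap\Sigma_\la$ is empty or of pure dimension $m$. Define the {\em Gauss cycles} in $\Oc_\la$ by
$$\Gamma_\la(X)=\sum_C\deg\big(C\to\overline{\mu(C)}\big)\,\big[\overline{\mu(C)}\big],\qquad \Gamma_\la(\F)=\sum c_\a\Gamma_\la(X_\a).$$
Here $C$ runs over the components of $\T^*_XY\cap\Sigma_\la$, and the degree is zero if the dimension drops. An $m$-cycle $\Gamma$ in $\Oc_\la$ has a class
$$\cl\Gamma\in H^{2m}(\Oc_\la,\mathbb Z)=H^{2m}(G/Q,\mathbb Z)\cong\mathbb Z.$$
This class does not change when $\Gamma$ is translated by $G$.

\begin{prop}\label{cycle}
For every constructible complex $\F$ on $Y$ and generic $\la$,
$$\cl{\Gamma_\la(\F)}=\chi(Y,\F)\,\cl{H\la}.$$
\end{prop}

\begin{proof}
The generic orbits $\Sigma_\la$ have codimension $r$ in $\T^*Y$. The symplectic form on them is pulled back from $\Oc_\la$, so its kernel has dimension $r$. Thus they are coisotropic. If $G$ is affine, this means that $Y$ is spherical \cite[\S25]{Tim}. Then $Y$ has a smooth projective equivariant compactification $Z$ with normal crossing boundary whose logarithmic tangent bundle is generated by $\g$: take a smooth projective toroidal embedding \cite{BB}. For general $G$, apply this to the toral space $G_\aff/H$ and form the induced bundle over the abelian variety $G/G_\aff$. It has the same properties \cite[Proposition 2.2.1]{Brion}.

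The logarithmic cotangent bundle $E$ of $Z$ is a subbundle of $Z\times\g^*$. So $\mu$ extends to a proper map $E\to M$. By Lemma \ref{fibers}, the closure $\overline{\Sigma_\la}$ is a connected component of a smooth generic fiber of $E\to\fc$. Gysin restriction followed by proper direct image gives a homomorphism of Borel--Moore homology groups
$$\gamma:H^{BM}_{2n}(E)\to H^{BM}_{2m}(\overline{\Sigma_\la})\to H^{BM}_{2m}(\Oc_\la)=H^{2m}(\Oc_\la).$$
Let $\overline\Lambda$ be the closure of $\T^*_XY$ in $E$. The generic fiber of $\overline\Lambda\to\fc$ is empty or reduced of pure dimension $m$. For dimension reasons it has no component over $Z\setminus Y$. Hence $\gamma[\overline\Lambda]=\cl{\Gamma_\la(X)}$.

The group $H^{BM}_{2n}(E)\cong\mathbb Z$ is generated by the class of the fiber $\T^*_oY$. By Theorem \ref{logind}, the closure of $CC(\F)$ is homologous to $\chi(Y,\F)$ times this fiber. Finally, $\Gamma_\la(\{o\})=[H\la]$.
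\end{proof}

\begin{example}\em
Let $Y=G_0$ be a reductive group. Then $\Oc_\la$ is identified with $\Oc_0\times\Oc_0$, where $\Oc_0$ is a generic coadjoint orbit of $G_0$, and $H\la$ with the diagonal. The cycle $\Gamma_\la(X)$ is the correspondence between the left and right translates of the covectors conormal to $X$. Its degree over one factor is the Gaussian degree of \cite{FK}. For every $\F$, the cycle $\Gamma_\la(\F)$ is homologous to $\chi(G_0,\F)$ times the diagonal. For equivariant $\F$ it is supported on the diagonal, which explains why (\ref{GB}) holds in that case.
\end{example}

\begin{prop}\label{sign}
For generic $\la$ we have $\cl{H\la}\ne0$. If $g\in N_G(T)$ and $g\la\in\fa$, then in $H^{2m}(\Oc_\la)$
$$\cl{Hg\la}=(-1)^{\dim Hgo}\,\cl{H\la}.$$
If $H$ is reductive, this sign is $+1$.
\end{prop}

\begin{proof}
Put $V=\T_\la\Oc_\la=\g/\fl$ and $\fz=\g^S$. No root of $L$ is trivial on $S$. Hence $V^S=\fz/\ft$, and $\la$ is regular semisimple in $\fz^*\cong\fz$.

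Call a Lagrangian subspace $V_1\subset V$ {\em good} if it is $S$-stable and $V_1^S$ is $T$-stable. For such $V_1$ let $\ve(V_1)$ be the product of the nonzero $S$-weights of $V/V_1$, tensored with the product of the $T$-weights of $V^S/V_1^S$. If $V_1$ and $V_2$ are good, the symplectic form makes $V_1/(V_1\cap V_2)$ dual to $V_2/(V_1\cap V_2)$. Therefore
\begin{equation}\label{ratio}
\ve(V_1)/\ve(V_2)=(-1)^{\dim V_1/(V_1\cap V_2)}.
\end{equation}

The subspace $V_Q=\fq/\fl$ is good. We claim that $V_H=\h/\fl_0$ is good as well. It is Lagrangian, because $\la$ vanishes on $\h$ and $\dim V_H=m$. Write $Z_H(S)=S\times U_0$ with $U_0$ unipotent. Then $V_H^S=\fu_0$ is Lagrangian in $\fz/\ft$. So $\fu_0$ is the nilradical of a Borel subalgebra of $\fz$, namely of its orthogonal complement. This Borel subalgebra contains the regular semisimple element $\la$, and hence its centralizer $\ft$. Thus $T$ normalizes $U_0$, as claimed.

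Regard the $S$-equivariant class of $H\la$ as a class on $G/Q$, and compute its integral by the localization formula. Its restriction to $\Oc_\la^S$ is a sum over the components of $(H\la)^S=N_H(S)\la$. Each summand is the class of a component times the Euler class of the part of the normal bundle of $H\la$ with nonzero weights.

The component through $\la$ is the affine space $U_0\la$. It is closed in the coadjoint orbit $Z_G(S)\la$ and is $T$-stable, with the single fixed point $\la$. By localization for $T$, the integral of its class over the flag variety of $\fz$ is the product of the $T$-weights of $V^S/V_H^S$ divided by that of $V^S/V_Q^S$. On the contractible space $U_0\la$, the $S$-equivariant Euler classes are just products of weights. So this component contributes $\ve(V_H)/\ve(V_Q)=\pm1$. The other components are its translates by $N_H(S)$ and contribute the same constant. Thus
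\begin{equation}\label{class}
\cl{H\la}=\big|\pi_0\big((H\la)^S\big)\big|\cdot\ve(V_H)/\ve(V_Q)\ne0.
\end{equation}

Now let $g\in N_G(T)$ and $g\la\in\fa$. Since $\la$ is generic, $g$ preserves $\fa$ and so normalizes $S$. Hence $H'=g^{-1}Hg$ satisfies (\ref{toral}) with the same tori, and $\cl{Hg\la}=\cl{H'\la}$. The orbits $Hg\la$ and $H\la$ are both isomorphic to $H/(H\cap L)$. So the first factor in (\ref{class}) is the same for $H$ and $H'$. By (\ref{ratio}), the two classes differ by the sign $(-1)^{\dim\h'/(\h\cap\h')}=(-1)^{\dim Hgo}$.

If $H$ is reductive, the $S$-module $V_H$ is self-dual and has no zero weight. Then $V\cong V_H\oplus V_H$ as an $S$-module, and likewise for $H'$. Thus $V_H\cong V_{H'}$ and $\ve(V_H)=\ve(V_{H'})$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s.p1}

By additivity we may assume that $\F$ is perverse. Integral points are Zariski dense in $\fa$. So for generic $g$ there is an integral $\la$ such that Propositions \ref{transv} and \ref{infty} hold for all $X_\a$. In Proposition \ref{transv} we take each $\Lambda'$ to lie over the smooth locus of $X_\a$ and to be disjoint from the other components of $SS(\F)$. Replace $\F$ by its translate, so that $g=1$, and write $\omega_\la=d\log f$ with $f:Y^\circ\to\C^*$.

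Embed $Y^\circ$ in $\overline Y\times\C^*$ as the graph of $f$. Let $\Gc_!$ and $\Gc_*$ be the extension by zero and the derived direct image of $\F|_{Y^\circ}$. Both are perverse, because the embedding is affine. Let $t:\overline Y\times\C^*\to\C^*$ be the projection.

Over $Y^\circ\times\C^*$, the micro-support of either sheaf consists of the covectors
$$(p-\tau\omega_\la(y),\ \tau\,dt/t),\qquad p\in SS(\F)\cap\T^*_yY,\quad\tau\in\C,$$
at the points $(y,f(y))$. We claim that over $D\times\C^*$ it contains no covector $(0,\tau\,dt/t)$ with $\tau\ne0$. Otherwise Theorem \ref{limit} would give sequences with
$$p_i-\tau_i\omega_\la(y_i)+s_i\,d\log\sigma(y_i)\to0,\qquad \tau_i\to\tau,\quad s_i\to0.$$
After division by $\tau_i$, this contradicts Proposition \ref{infty}.

By the claim, the vanishing cycles of $\Gc_!$ along the fibers of $t$ are supported at the zeros of $\omega_\la$ on the varieties $X_\a$. At a zero on $X_\a$ the graph of $df$ meets $\T^*_{X_\a}Y$ transversally. So the vanishing cycles there, in the perverse normalization, have Euler characteristic $c_\a$. Vanishing cycles commute with the proper direct image $Rt_*$. The Euler characteristic of a complex on $\C^*$ is the sum of the Euler characteristics of its vanishing cycles. Therefore
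$$\chi(Y^\circ,\F)=\chi(\C^*,Rt_*\Gc_!)=\sum c_\a\bdeg(X_\a).$$

The cone of $\Gc_!\to\Gc_*$ is supported on $D\times\C^*$. By the claim, the micro-support of its direct image under $t$ lies in the zero section. Thus the cone of $Rf_!\F\to Rf_*\F$ has locally constant cohomology sheaves. Let $\Kc$ be a local system of rank one on $\C^*$. If its monodromy avoids a finite set, this cone tensored with $\Kc$ has no cohomology. After enlarging the finite set, the monodromies of $Rf_!\F\otimes\Kc$ at $0$ and $\infty$ have no eigenvalue $1$. We obtain
$$H^i_c(\C^*,Rf_!\F\otimes\Kc)\cong H^i(\C^*,Rf_!\F\otimes\Kc)\cong H^i(\C^*,Rf_*\F\otimes\Kc).$$
In other words, $H^i_c(Y^\circ,\F\otimes\Lc)\cong H^i(Y^\circ,\F\otimes\Lc)$ for $\Lc=f^*\Kc$.

Since $Y^\circ$ is affine, Artin's theorem shows that the left side vanishes for $i<0$ and the right side for $i>0$. By semicontinuity, the vanishing holds for all $\Lc$ in a dense open subset of the torus $\mathrm{Hom}(\pi_1(Y^\circ),\C^*)$. Twisting by $\Lc$ does not change the Euler characteristic, which gives the dimension of $H^0$.

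Finally, let $\F$ be $H$-equivariant and $o\in Y^\circ$. Then $BH$ is dense in $G$, so we may take $g=bh$ above. Translation by $h$ preserves $\F$, and translation by $b$ preserves $Y^\circ$. Hence the conclusions hold for $B$ itself.\hfill$\square$

\section{Proofs of Theorems \ref{range} and \ref{pos}}\label{s.p2}

\subsection{The formula on a toral space}

We prove that (a) implies (b) in Theorem \ref{range}. Let $X$ be irreducible and $H$-invariant, and put $\Lambda=\T^*_XY$. Take a generic $\la$, and let $\la_1,\dots,\la_k$ be as in Lemma \ref{fibers}.

Let $C$ be a component of $\Lambda\cap\Sigma_{\la_j}$. It is $H$-stable and $\mu(C)\subset\h^\perp$, so it is a finite covering of some $H\la_i$. By genericity it contains a point $(y,\la_i)$ with $\dim Hy=d(X)$. Write this point as $g\cdot(o,\la_j)$. The elements $\la_i$ and $\la_j$ are conjugate under $N_G(T)$, so $g\in N_G(T)L=N_G(T)L_0$. As $L_0$ fixes $(o,\la_j)$, we may take $g\in N_G(T)$. Proposition \ref{sign} now gives
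$$\cl{\mu(C)}=(-1)^{d(X)}\cl{H\la_j}.$$
It also shows that $d(X)$ is even if $H$ is reductive and such a $C$ exists.

For each $i$, the degrees of all coverings $C\to H\la_i$, with $j$ arbitrary, add up to the number of points of $\Lambda$ over $\la_i$. This number is $\gdeg(X)$, since $H\fa$ is dense in $\h^\perp$. Hence
$$\sum_{j=1}^k\frac{\cl{\Gamma_{\la_j}(X)}}{\cl{H\la_j}}=(-1)^{d(X)}\,k\,\gdeg(X).$$
Apply this to each $X_\a$, multiply by $c_\a$ and add. By Proposition \ref{cycle} the left side becomes $k\,\chi(Y,\F)$. This proves (b) and the last assertion of Theorem \ref{range}. Clearly (b) implies (c).

\subsection{Necessity}

Assume condition (c) of Theorem \ref{range}, and let $S$ be a maximal torus of $H$.

\begin{lemma}\label{average}
If $R\subset G$ is a connected affine subgroup with maximal torus $S$, then $\h^\perp\subset\overline{H\fr^\perp}$.
\end{lemma}

\begin{proof}
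The numbers $\chi(R/S)$ and $\chi(H/S)$ are orders of Weyl groups, so they are nonzero. Since $R/S$ fibers over $Ro$, we have $\chi(Ro)\ne0$. Let $\varphi$ be the characteristic function of $Ro$. Define $\psi(hS,y)=\varphi(h^{-1}y)$ on $H/S\times Y$, and let $\varphi'$ be its direct image on $Y$. The function $\varphi'$ is $H$-invariant, so it comes from an equivariant complex. Its Euler characteristic is $\chi(H/S)\chi(Ro)\ne0$. By (c), some component of $CC(\varphi')$ dominates $\h^\perp$.

It remains to show that $\mu$ maps $CC(\varphi')$ into $\overline{H\fr^\perp}$. Since $\varphi$ is $R$-invariant, the $\T^*Y$-component of each covector in $CC(\psi)$ has moment in $H\fr^\perp$. Extend $\psi$ by zero to $Z\times Y$, where $Z$ is a smooth compactification of $H/S$ whose boundary is a divisor. The local equations of this boundary do not depend on $y$. So by Theorem \ref{limit} the corresponding moments for the extension lie in $\overline{H\fr^\perp}$. The estimate for the proper direct image along $Z$ completes the proof.
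\end{proof}

We apply the lemma three times. First let $R$ be the product of $S$ and the unipotent radical of $G_\aff$. This radical is normal in $G$, and the lemma shows that it lies in $H$. So it is trivial, and $G_\aff$ is reductive.

Choose Borel subgroups $B_H\subset H$ and $B=TU\subset G_\aff$ with $S\subset B_H\subset B$ and $S\subset T$. We use the notation from the beginning of section \ref{s.cyc}. An element of $\fa$ is $S$-invariant and vanishes on $\fs+\fu\supset\h^S$. Hence $\fa\subset\h^\perp$. Now take $R=L_0U_Q$. Then $\fr^\perp=\fa+\fq^\perp\subset M$, so $\h^\perp\subset M$. Thus Lemma \ref{struct} applies.

Finally take $R=SU$, which contains $B_H$. The set $H\fr^\perp$ is closed, because $H/B_H$ is complete. So the map
$$H\times^{B_H}(\fr+\h)^\perp\longrightarrow\h^\perp$$
is surjective. Since $\fr\cap\h$ is the Lie algebra of $B_H$, its generic fiber has dimension $\dim H-\dim R$.

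Let $\nu$ be the number of positive roots of $L$. The generic fiber is a subvariety of $H/B_H$, and by Lemma \ref{struct} it is stable under a conjugate of $L_0$. The stabilizers of its points are solvable, so its dimension is at least $\nu$. We have $\dim R=\dim S+m+\nu$ and $\dim L_0=\dim S+2\nu$. It follows that $\dim H/L_0\ge m$. By Lemma \ref{struct}, the space $Y$ is toral. Theorem \ref{range} is proved.\hfill$\square$

\subsection{Reductive pairs}

Let $H\subset G$ be connected reductive groups, with maximal tori $S\subset T$. Identify $\g^*$ with $\g$ by the trace form of a faithful representation. Then $\g=\h\oplus V$, where $V=\h^\perp$ is an orthogonal $H$-module, and $\fa\subset V^S$. Put $\rho=\dim V^S$. Since $V$ is self-dual, $n-\rho$ is even.

In an affine $H$-variety, the orbit of an $S$-fixed point is closed and contains finitely many $S$-fixed points. So the maps $V^S\to V\git H$ and $Y^S\to Y\git H$ have finite fibers. The variety $Y^S=N_G(S)o$ has pure dimension $\rho$.

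We first check that $Y$ is toral if and only if it is spherical of minimal rank. Let $H_*$ be the generic stabilizer of $H$ in $V$, and let $c(Y)$ be the codimension of a generic $B$-orbit. By \cite{Pan}, we have $\rk Y=\rk G-\rk H_*$, and a generic $H$-orbit in $V$ has codimension $2c(Y)+\rk Y$. If $Y$ is toral, both numbers equal $r=\rk G-\rk H$, so $c(Y)=0$. Conversely, let $c(Y)=0$ and $\rk Y=r$. Then $\rk H_*=\rk H$, so $HV^S$ is dense in $V$. The codimension of a generic orbit is then $\rho$. Hence $\rho=r$ and $V^S=\fa$.

So (a) implies (b) in Theorem \ref{pos} by Theorem \ref{range}. Clearly (b) implies (c). Assume (c). We show in two steps that $Y$ is toral.

\smallskip
{\em Step 1: $HV^S$ is dense in $V$.} Suppose that $\dim Y\git H>\rho$. Then the preimage of the closure of the image of $Y^S$ is a proper closed subset of $Y$. So the fiber $\Phi$ of $Y\to Y\git H$ through a generic point $y\in Y^S$ has dimension at most $n-\rho-1$.

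Take $\rho+1$ generic linear combinations of generators of the maximal ideal of $\C[Y]^H$ defined by $y$, and let $X\supset\Phi$ be their zero set. The generators have no common zeros outside $\Phi$. Hence $X\setminus\Phi$ has dimension at most $n-\rho-1$ and does not meet $Y^S$. Thus $X$ is an $H$-invariant complete intersection of odd dimension $n-\rho-1$, and $X^S$ is finite and nonempty. The sheaf $\underline\C_X[\dim X]$ is perverse \cite[Theorem 5.1.20]{Dimca}. Its Euler characteristic is $-|X^S|<0$, contrary to (c).

Therefore $\dim Y\git H=\rho$. Luna's slice theorem at $o$ gives $\dim V\git H=\rho$, so $V^S\to V\git H$ is dominant. Generic orbits in an orthogonal module are closed \cite{Luna}, so the generic fibers of $V\to V\git H$ are single orbits. This proves the claim.

\smallskip
{\em Step 2: $V^S=\fa$.} We have $\fz=\g^S=\fs\oplus V^S$, so we must show that $\fz'=[\fz,\fz]$ is zero. This semisimple algebra is orthogonal to $\fs$, and so it lies in $V$.

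By Step 1, a generic $v\in V^S$ satisfies $[\h,v]+V^S=V$. Hence $\dim V_\beta\le1$ for each root $\beta$ of $H$. The weight space $\g_\beta=\h_\beta\oplus V_\beta$ is a $\fz'$-module of dimension at most two, and $[\fz',\h_\beta]\subset V_\beta$. If this module were nontrivial, $\fz'$ would act through the standard representation of $\mathfrak{sl}_2$, and we would have $[\fz',\h_\beta]=\g_\beta$. So it is trivial, and $\fz'$ commutes with $\h$.

If $\fz'\ne0$, choose a nonzero nilpotent $e\in\fz'$. Then $X=\exp(\C e)\,o$ is a closed affine line in $Y$ fixed pointwise by $H$. The equivariant perverse sheaf $\underline\C_X[1]$ has Euler characteristic $-1$, again contrary to (c). Hence $\fz'=0$, and $Y$ is toral. Theorem \ref{pos} is proved.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BY} R. Bezrukavnikov, A. Yom Din, {\em On parabolic restriction of perverse sheaves}, arXiv:1810.03297.

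\bibitem{BB} F. Bien, M. Brion, {\em Automorphisms and local rigidity of regular varieties}, Compositio Math. 104 (1996).

\bibitem{Brav} A. Braverman, {\em On Euler characteristic of equivariant sheaves}, arXiv:math/0202165.

\bibitem{Brion} M. Brion, {\em Log homogeneous varieties}, arXiv:math/0609669.

\bibitem{BJ} M. Brion, R. Joshua, {\em Equivariant Chow ring and Chern classes of wonderful symmetric varieties of minimal rank}, arXiv:0705.1035.

\bibitem{Dimca} A. Dimca, {\em Sheaves in topology}, Springer, 2004.

\bibitem{FK} J. Franecki, M. Kapranov, {\em The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. 104 (2000).

\bibitem{GL} O. Gabber, F. Loeser, {\em Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).

\bibitem{Ginz} V. Ginzburg, {\em Characteristic varieties and vanishing cycles}, Invent. Math. 84 (1986).

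\bibitem{Helg} S. Helgason, {\em Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{KS} M. Kashiwara, P. Schapira, {\em Sheaves on manifolds}, Springer, 1990.

\bibitem{Kir} V. Kiritchenko, {\em A Gauss--Bonnet theorem for constructible sheaves on reductive groups}, arXiv:math/0205015.

\bibitem{Kir2} V. Kiritchenko, {\em Chern classes of reductive groups and an adjunction formula}, Ann. Inst. Fourier 56 (2006).

\bibitem{Knop} F. Knop, {\em The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994).

\bibitem{KR} B. Kostant, S. Rallis, {\em Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971).

\bibitem{LMW} Y. Liu, L. Maxim, B. Wang, {\em Generic vanishing for semi-abelian varieties and integral Alexander modules}, Math. Z. 293 (2019).

\bibitem{Luna} D. Luna, {\em Sur les orbites ferm\'ees des groupes alg\'ebriques r\'eductifs}, Invent. Math. 16 (1972).

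\bibitem{MV} I. Mirkovi\'c, K. Vilonen, {\em Characteristic varieties of character sheaves}, Invent. Math. 93 (1988).

\bibitem{Pan} D. Panyushev, {\em Complexity and rank of homogeneous spaces}, Geom. Dedicata 34 (1990).

\bibitem{Res} N. Ressayre, {\em Spherical homogeneous spaces of minimal rank}, arXiv:0909.0653.

\bibitem{SSW} J. Sch\"urmann, C. Simpson, B. Wang, {\em A new generic vanishing theorem on homogeneous varieties and the positivity conjecture for triple intersections of Schubert cells}, arXiv:2303.13833.

\bibitem{Tim} D. Timashev, {\em Homogeneous spaces and equivariant embeddings}, Springer, 2011.

\bibitem{WZ} L. Wu, P. Zhou, {\em Log $\mathcal D$-modules and index theorems}, arXiv:1904.09276.

\end{thebibliography}

\end{document}
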